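# A short proof that the generalized Fischer cover is canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansen extended the left Fischer cover to arbitrary sofic shifts and proved that every conjugacy lifts to this cover. We give a short proof from the definitions. The cover is the least subshift of the Krieger cover that maps onto the sofic shift and is closed under changing the past of a path. Any conjugacy of Krieger covers that lifts a conjugacy of the shifts preserves this description, and one cut-and-paste argument produces such a lift. We also show that the lift to Johansen's cover is unique, and we recover his theorems on layers and flow invariance.

## 1. The theorem

Let $X$ be a nonempty sofic shift, with shift map $\sigma$. Let $X^-$ and $X^+$ be its sets of left and right rays. We reindex rays freely, and write $y.z$ for the concatenation in which $z$ starts at coordinate $0$. The *predecessor set* of $z\in X^+$ is the nonempty closed set
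$$P(z)=\{y\in X^-: y.z\in X\}.$$
There are finitely many such sets, since $P(z)$ depends only on the vertices at which $z$ can start in a finite presentation of $X$.

For a set $Q$ of left rays and a word $w$, put $Q/w=\{y: yw\in Q\}$. For a letter $a$, the set $P(z)/a$ equals $P(az)$ if $az\in X^+$, and is empty otherwise.

The *left Krieger cover* $K=K(X)$ is the labelled graph whose vertices are the sets $P(z)$, with an edge
$$Q/a\xrightarrow{\ a\ }Q\qquad\text{whenever }Q/a\ne\emptyset .$$
A vertex is *prime* (Johansen says *non-decomposable*) if it is not the union of the vertices properly contained in it. The *generalized left Fischer cover* $G=G(X)$ is the subgraph of $K$ induced by the vertices from which a path, possibly of length zero, leads to a prime.

For a labelled graph $H$, let $\Sigma_H$ be the shift of bi-infinite paths in $H$. The map sending a path to its label is always denoted by $\pi$.

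**Theorem.** *Let $\Phi:X\to Y$ be a conjugacy of sofic shifts, not necessarily irreducible. Then $G(X)$ and $G(Y)$ present $X$ and $Y$, and there is a unique conjugacy $\varphi:\Sigma_{G(X)}\to\Sigma_{G(Y)}$ with $\pi\varphi=\Phi\pi$.*

### Previous work

Apart from uniqueness, this is Johansen's theorem that $G$ is canonical [J1, §3]. The only earlier proof I know is his, and his thesis [J2] uses the same method. It rests on two results of Nasu [N]:

- every conjugacy is a product of bipartite codes;
- after recoding, the Krieger covers of two shifts related by a bipartite code are the two halves of a bipartite Krieger cover.

Johansen then follows the primes through this bipartite graph, using a lemma on successors of primes to pass between its halves.

The corresponding theorem for $K$ is due to Krieger [K1, K2]. Parts of it were reproved by Boyle, Kitchens and Marcus [BKM] and by Nasu [N]. Thomsen [T] recently gave another proof. He recodes closing maps to resolving ones and establishes a universal property of $K$ among "regular" presentations. The theorem for $K$ does not by itself say that the lift preserves $G$.

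### What is new

The new ingredient is Proposition 2, which describes $\Sigma_G$ inside $\Sigma_K$ without mentioning vertices or primes. It makes Johansen's theorem an immediate consequence of Krieger's. We do not assume Krieger's theorem: Proposition 1 proves it directly, for an arbitrary conjugacy in one step. No factorization of conjugacies, recoding or auxiliary graph is needed.

The section $\alpha$ used below, and the identity $\varphi\alpha=\alpha\Phi$, are Krieger's [K1, Theorem 2.14]. For Proposition 1, I claim only a brief argument. Asymptotic classes of paths also play a central role in [T]. The uniqueness of the lift to $G$ is not stated in [J1], and I have not found it elsewhere.

Section 2 is the entire proof. Beyond elementary topology, it uses only the fact that conjugacies are sliding block codes [LM, Theorem 6.2.9]. Section 3 treats the companion results of [J1] and is not needed for the Theorem.

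## 2. Proof of the Theorem

For $p\in\Sigma_K$, let $v_i(p)$ be the source of the edge $p_i$. The graph $K$ is *left-resolving*: a finite or left-infinite path is determined by its label and its terminal vertex.

A left ray $y$ labels a path ending at $Q$ if and only if $Q/w\neq\emptyset$ for every finite suffix $w$ of $y$. Since $Q$ is closed, it follows that
$$\text{the labels of the left-infinite paths ending at $Q$ are exactly the elements of $Q$.}\tag{1}$$
In particular $\pi(\Sigma_K)\subseteq X$. The left half of a path $p$ can be replaced by any left-infinite path ending at $v_0(p)$, so (1) also gives
$$\pi(p)=y.z\quad\Longrightarrow\quad y\in v_0(p)\subseteq P(z).\tag{2}$$

**Proposition 1 (Krieger).** *For every conjugacy $\Phi:X\to Y$ there is a conjugacy $\varphi:\Sigma_{K(X)}\to\Sigma_{K(Y)}$ with $\pi\varphi=\Phi\pi$.*

*Proof.* For $x\in X$, let $\alpha(x)$ be the path with label $x$ and vertices $v_i=P(x_{[i,\infty)})$. Define $\alpha$ on $Y$ in the same way. Then $\alpha\sigma=\sigma\alpha$.

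The set $\alpha(X)$ is dense in $\Sigma_{K(X)}$. Indeed, given $p$ and $n$, write $v_n(p)=P(z)$. Let $x$ equal $\pi(p)$ on $(-\infty,n)$ and continue with $z$. Then $x\in X$ by (1), and $\alpha(x)$ agrees with $p$ on $(-\infty,n)$ because $K$ is left-resolving.

Let $\Phi$ and $\Phi^{-1}$ both have memory and anticipation at most $r$.

*Claim. If $x,x'\in X$ agree on $[-r,3r]$ and $P(x_{[r,\infty)})=P(x'_{[r,\infty)})$, then*
$$P\big((\Phi x)_{[0,\infty)}\big)=P\big((\Phi x')_{[0,\infty)}\big).$$

Let $y$ lie in the left side, and put $u=\Phi^{-1}\big(y.(\Phi x)_{[0,\infty)}\big)$. Then $u=x$ on $[r,\infty)$, so the hypothesis gives
$$u':=u_{(-\infty,r)}\,x'_{[r,\infty)}\in X .$$
This point agrees with $u$ on $(-\infty,3r]$ and with $x'$ on $[r,\infty)$. Hence $\Phi u'$ agrees with $\Phi u$ on $(-\infty,2r]$ and with $\Phi x'$ on $[2r,\infty)$. On $[0,2r]$ we have $\Phi u=\Phi x=\Phi x'$. Thus $\Phi u'=y.(\Phi x')_{[0,\infty)}$, and $y$ lies in the right side. The claim follows by symmetry.

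By the claim, applied at coordinates $0$ and $1$, the edge $\alpha(\Phi x)_0$ is determined by $\alpha(x)_{[-r,3r+1]}$. So the shift-commuting map $\alpha(x)\mapsto\alpha(\Phi x)$ is uniformly continuous. It therefore extends to a continuous map $\varphi:\Sigma_{K(X)}\to\Sigma_{K(Y)}$. In the same way $\Phi^{-1}$ yields a map $\psi$. The identities
$$\varphi\sigma=\sigma\varphi,\qquad \pi\varphi=\Phi\pi,\qquad \psi\varphi=\mathrm{id},\qquad \varphi\psi=\mathrm{id}$$
hold on dense sets, hence everywhere. ∎

Call a subshift $Z\subseteq\Sigma_K$ *saturated* if it contains every path of $\Sigma_K$ that agrees with some element of $Z$ at all sufficiently large positive coordinates.

**Proposition 2.** *$\Sigma_G$ is the least saturated subshift $Z\subseteq\Sigma_K$ with $\pi(Z)=X$.*

*Proof.* A path that ends in $G$ lies in $G$, so $\Sigma_G$ is saturated.

Let $x\in X$ and $n\ge0$. The ray $x_{(-\infty,n)}$ belongs to some vertex, for example $P(x_{[n,\infty)})$. Choose such a vertex $Q$ that is minimal under inclusion. Then $Q$ is prime. By (1), $x_{(-\infty,n)}$ labels a path ending at $Q$, and this path lies in $G$. Letting $n\to\infty$ and using compactness, we obtain a path in $\Sigma_G$ labelled $x$. So $\pi(\Sigma_G)=X$.

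Now let $Z$ be a saturated subshift with $\pi(Z)=X$, and let $Q=P(z)$ be prime. Choose $y\in Q$ that lies in no vertex properly contained in $Q$, and choose $q\in Z$ with label $y.z$. By (2),
$$y\in v_0(q)\subseteq Q,\qquad\text{so}\qquad v_0(q)=Q .$$
Thus every prime lies on a path of $Z$.

Any left-infinite path in $G$ can be continued to a prime, and from there along a path of $Z$. The result belongs to $Z$, because $Z$ is shift-invariant and saturated. Hence, for every $n$, each $p\in\Sigma_G$ agrees on $(-\infty,n)$ with an element of $Z$. As $Z$ is closed, $\Sigma_G\subseteq Z$. ∎

**Existence of the lift.** By Proposition 2, $G(X)$ and $G(Y)$ present $X$ and $Y$. Take $\varphi$ from Proposition 1. Both $\varphi$ and $\varphi^{-1}$ are sliding block codes, so they preserve agreement at all large coordinates. Also $\pi\varphi=\Phi\pi$. Therefore $Z\mapsto\varphi(Z)$ is an inclusion-preserving bijection from the saturated subshifts that map onto $X$ to those that map onto $Y$. It takes the least to the least, so
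$$\varphi(\Sigma_{G(X)})=\Sigma_{G(Y)} .$$
This proves Johansen's theorem. ∎

**Uniqueness of the lift.** It suffices to show that a conjugacy $\theta:\Sigma_G\to\Sigma_G$ with $\pi\theta=\pi$ is the identity.

Let $p\in\Sigma_G$ and $y\in v_0(p)$. Use (1) to replace the left half of $p$ by a path labelled $y$, obtaining $q\in\Sigma_G$. The paths $\theta p$ and $\theta q$ agree at all large coordinates and have the same labels on $[0,\infty)$. Since $K$ is left-resolving, they agree on $[0,\infty)$. By (2), $y\in v_0(\theta q)=v_0(\theta p)$.

Thus $v_0(p)\subseteq v_0(\theta p)$, and the same argument for $\theta^{-1}$ gives equality. Shifting, we see that $p$ and $\theta p$ have the same vertices and labels. So $\theta p=p$. ∎

## 3. The companion results

The statements in §§3.1–3.4 are due to Johansen [J1].

Call a subgraph $H\subseteq K$ *backward closed* if every path of $K$ that ends at a vertex of $H$ lies in $H$.

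**Corollary 3.** *Every vertex and edge of $G$ lies on a path of $\Sigma_G$. If $H\subseteq K$ is backward closed and every word of $X$ labels a path in $H$, then $G\subseteq H$.*

*Proof.* By (1), every vertex and edge of $G$ lies on a left-infinite path in $G$. That path extends to an element of $\Sigma_G$, by the last paragraph of the proof of Proposition 2 with $Z=\Sigma_G$.

The subshift $\Sigma_H$ is saturated, and it maps onto $X$ by compactness. So $\Sigma_G\subseteq\Sigma_H$, and hence $G\subseteq H$. ∎

### 3.1 Irreducible shifts

A labelled graph is *predecessor-separated* if distinct vertices have distinct sets of labels of incoming left-infinite paths. We use the standard fact that an irreducible, left-resolving, predecessor-separated presentation is the left Fischer cover [LM, §3.3, with time reversed].

**Corollary 4.** *If $X$ is irreducible, then $G$ is its left Fischer cover.*

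*Proof.* Choose a strongly connected component $C$ of $K$ that no edge enters from outside, and a vertex $P(z)$ of $C$. In an irreducible presentation of $X$, a path labelled $z$ can be prolonged to the left so as to read any given word of $X$. So every word of $X$ occurs in an element of $P(z)$, and by (1) it labels a path in $C$.

Corollary 3 gives $G\subseteq C$. Equality holds because $G$ is nonempty and backward closed. Thus $G$ is irreducible. It is left-resolving, and it is predecessor-separated by (1). ∎

### 3.2 Foundations and layers

Let $E$ be a finite, left-resolving, predecessor-separated labelled graph. For a set $U$ of vertices, let $wU$ be the set of sources of paths labelled $w$ that end in $U$.

Let $S$ be a family of nonempty vertex sets with an equivalence relation $\sim$. The pair $(S,\sim)$ is *past closed* if:

- $S$ contains all singletons, and no two distinct singletons are equivalent;
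- whenever $U\sim U'$ and $aU\ne\emptyset$, both $aU$ and $aU'$ belong to $S$, and $aU\sim aU'$.

Form the graph on $S/{\sim}$ with an edge $[aU]\xrightarrow{a}[U]$ whenever $aU\neq\emptyset$. Then $E$ is called a *foundation* of any labelled graph isomorphic to this one. The $n$th *layer* consists of the classes whose members have minimum cardinality $n$. Since $|aU|\le|U|$, no edge leads to a lower layer.

The *past set cover* $W$ has as vertices the finitely many sets $P(w)=\{y: yw\in X^-\}$, where $w$ is a word of $X$. Its edges are defined by the same rule as those of $K$.

**Corollary 5.** *$G$ is a foundation of $K$, and both are foundations of $W$. Every foundation of $K$ contains a copy of $G$. In particular, no proper subgraph of $G$ is a foundation of $K$.*

*Proof.* For the first sentence we follow [J1]. The sets $P(z_0\cdots z_n)$ decrease to $P(z)$ and must stabilize, so $K\subseteq W$. Each $P(w)$ is the union of the sets $P(z)$ with $z$ beginning with $w$. Each $P(z)$ is a union of primes, by induction on inclusion.

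Let $(E,H)$ be $(G,K)$, $(G,W)$ or $(K,W)$. Let $S$ consist of the sets of vertices of $E$ whose union is a vertex of $H$, and let $\sim$ be equality of unions. Every edge of $H$ ending in $E$ lies in $E$, so
$$\textstyle\bigcup(aU)=\big(\bigcup U\big)/a .$$
Hence $(S,\sim)$ is past closed, and $[U]\mapsto\bigcup U$ is an isomorphism onto $H$.

If $E$ is any foundation of $K$, the first layer is a backward closed copy of $E$ in $K$. If $w$ labels a path ending at $[U]$, then $wU\ne\emptyset$, so $w$ labels a path in $E$. Now apply Corollary 3. ∎

### 3.3 Flow invariance

A *flow equivalence* is a homeomorphism of suspensions that takes orbits to orbits and preserves their direction. By Parry and Sullivan [PS] (see also [BCE]), flow equivalent subshifts are joined by a finite chain of conjugacies, symbol expansions and their inverses. A *symbol expansion* is a substitution $e:a\mapsto a\bullet$, where $\bullet$ is a new letter and all other letters are fixed.

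**Corollary 6.** *If sofic shifts $X$ and $Y$ are flow equivalent, then there are flow equivalences from $X$ to $Y$ and from $\Sigma_{G(X)}$ to $\Sigma_{G(Y)}$ that commute with the suspended label maps.*

*Proof.* By the Theorem, we may assume that $Y$ comes from $X$ by a symbol expansion $e$. The right rays of $Y$ are $e(z)$ for $z\in X^+$, and $\bullet\, e(z)$ for $az\in X^+$. Their predecessor sets are $e(P(z))$ and $e(P(az))\,a$, respectively.

So $K(Y)$ is obtained from $K(X)$ by replacing each edge $P\xrightarrow{a}Q$ with
$$P\xrightarrow{a}P'\xrightarrow{\bullet}Q,$$
where the new vertex $P'$ and the first edge depend only on $P$. Traversing $a$-edges and letters $a$ at half speed therefore gives flow equivalences from $\Sigma_{K(X)}$ to $\Sigma_{K(Y)}$ and from $X$ to $Y$. They commute with the suspended label maps.

The induced bijection between subshifts of the two Krieger covers preserves inclusion and surjectivity of $\pi$. It also preserves saturation, since two paths have a common right tail, up to a shift, exactly when their expansions do. By Proposition 2 it matches $\Sigma_{G(X)}$ with $\Sigma_{G(Y)}$. ∎

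### 3.4 The range of the component poset

The *proper communication graph* of $K$ records the strongly connected components that contain a cycle, ordered by reachability. Johansen realizes every finite poset with a greatest element in this way. His shifts are *almost of finite type* (AFT), meaning irreducible with right-closing left Fischer cover. He uses $2^{\ell}$ copies of an element of depth $\ell$. Two copies suffice.

**Proposition 7.** *Every finite poset $D$ with a greatest element $\rho$ arises in this way from an AFT shift whose left Fischer cover has $2|D|-1$ vertices.*

*Proof.* Let $F$ have a vertex $\rho$, and vertices $d_1,d_2$ for each $d\in D\setminus\{\rho\}$. For $c\ge d$ in $D\setminus\{\rho\}$ and $i=1,2$, draw an edge $c_i\to d_i$ labelled $a_{cd}$. Add a loop at $\rho$ and all edges $\rho\to d_i$ and $d_i\to\rho$. Give each of these added edges a private label, used nowhere else.

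The graph $F$ is irreducible and is both left- and right-resolving. Every vertex receives a private label, so distinct sets of vertices have distinct sets of incoming left rays. Hence $F$ is the left Fischer cover of an AFT shift, and $P(z)$ may be identified with the set $U$ of vertices at which $z$ can start. The edges of $K$ become $aU\to U$.

The set $U$ is a singleton if $z$ contains a private label, and is a pair $\{d_1,d_2\}$ otherwise. All these sets occur. The singletons form one component, a copy of $F$, which no edge enters from outside. The pair $\{d_1,d_2\}$ receives edges exactly from $\{\rho\}$ and from the pairs $\{c_1,c_2\}$ with $c\ge d$, including itself. So the poset of components is $D$. ∎
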